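\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Smooth quasi-diagonals]{Smooth quasi-diagonals in powers of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $L$ be an ample line bundle on an elliptic curve $E$. A quasi-diagonal is a curve in $E^n$ on which the $n$ pullbacks of $L$ agree up to torsion. We show that smooth quasi-diagonals of arbitrarily large genus always exist, and that they are dense in every very ample class on $E^2$ whose two degrees agree. We also determine when the kernel of the sum map contains a quasi-diagonal. This answers questions of Abubakarova, Kuznetsova and Verbitsky.
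\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $E$ be a complex elliptic curve with origin $e$, let $L$ be an ample line bundle on $E$, and let $p_1,\dots,p_n\colon E^n\to E$, $n\geq2$, be the projections. We call an irreducible curve $S\subset E^n$ a \emph{quasi-diagonal} if all the line bundles
\begin{equation}\label{E:def}
(p_i^*L\otimes p_j^*L^{-1})|_S
\end{equation}
are torsion. We call it \emph{restricted} if it lies in
\[
A_n=\{x\in E^n\colon x_1+\dots+x_n=e\}.
\]
This paper is concerned with three problems:
\begin{itemize}
\item Decide whether there are smooth quasi-diagonals other than elliptic curves.
\item Find the numerical classes on $E^2$ in which they occur.
\item Find all $(E,L,n)$ for which restricted quasi-diagonals exist.
\end{itemize}

Quasi-diagonals were studied by Abubakarova, Kuznetsova and Verbitsky \cite{AKV} in connection with the projective subvarieties of Bogomolov--Guan manifolds. These are the non-K\"ahler holomorphic symplectic manifolds of \cite{Gu} and \cite{Bo}; see also \cite{BKKY}. Section 2.6 of \cite{AKV} asks whether smooth non-elliptic quasi-diagonals exist.

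By \cite[Corollary 2.23]{AKV}, restricted quasi-diagonals exist for at most countably many $L$. In all the examples found there, $L$ is \emph{commensurable}, which means that $L\otimes\OO(-(\deg L)e)$ is torsion. The role of this condition is the subject of \cite[Remark 2.30 and Question 2.31]{AKV}. For $n=3$ and $E=\C/\Z[\zeta]$, with $\zeta$ a primitive cube root of unity, one restricted quasi-diagonal is constructed there, and \cite[Question 2.34]{AKV} asks whether there are any besides its translates.

We prove the following results.

\begin{thm}\label{T:exist}
For every $E$, $L$ and $n\geq 2$, there are smooth quasi-diagonals in $E^n$ of arbitrarily large genus. They occur in algebraic families of arbitrarily large dimension.
\end{thm}

The two projections of a quasi-diagonal in $E^2$ have the same degree, because a torsion line bundle has degree zero. For very ample classes this is the only obstruction.

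\begin{thm}\label{T:dense}
Let $H$ be a very ample line bundle on $E^2$ with $H\cdot(E\times\{e\})=H\cdot(\{e\}\times E)$, and let $B\subset|H|$ be the set of smooth curves. Then the pairs $(C,a)\in B\times E^2$ for which $C+a$ is a quasi-diagonal are dense in $B\times E^2$ for the Euclidean topology. There is a dense open set $\Omega\subset B$ such that only countably many of these pairs have $C\in\Omega$.
\end{thm}

The existence problem for restricted quasi-diagonals has a complete answer.

\begin{thm}\label{T:restricted}
Let $n\geq 2$. There is a restricted quasi-diagonal in $E^n$ if and only if $L$ is commensurable. If $L$ is commensurable and $n\geq3$, then:
\begin{enumerate}
\item[(i)] $A_n$ contains a $2(n-2)$-dimensional family of smooth quasi-diagonals of genus $1+\frac12(n-2)\,n!$, and two general points of $A_n$ lie on one of them;
\item[(ii)] $A_n$ contains smooth quasi-diagonals of arbitrarily large genus.
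\end{enumerate}
\end{thm}

In particular, the restricted quasi-diagonals in $E^3$ are never the translates of a single curve, and their existence does not require complex multiplication. We do not classify all of them.

Our last result is an application. The construction it refers to is recalled in Section~\ref{S:BG}.

\begin{thm}\label{T:BG}
Let $Q$ be a Bogomolov--Guan manifold constructed from a commensurable line bundle $L$. Then two general points of $Q$ lie on an irreducible compact curve.
\end{thm}

By a theorem of Campana \cite{Ca}, a compact K\"ahler manifold with this property is projective. The manifold $Q$ is not K\"ahler.

The necessary condition in Theorem~\ref{T:restricted} is proved in Section~\ref{S:nec}. Section~\ref{S:pencils} completes the proofs of Theorems~\ref{T:exist} and~\ref{T:restricted}, using the classical fibre powers of a simply branched covering. Theorem~\ref{T:dense} is proved in Section~\ref{S:dense}. It rests on a theorem of Andr\'e, Corvaja and Zannier \cite{ACZ} about torsion values of sections of abelian schemes. For Lagrangian fibrations, the density of such values was investigated by Voisin \cite{Vo2}, and we take her point of view.

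\section{A necessary condition}\label{S:nec}

\subsection{Some notation}
For a line bundle $N=\OO(\sum m_kx_k)$ on $E$, let $s(N)\in E$ be the sum $\sum m_kx_k$ in the group law. By Abel's theorem,
\[
(\deg,s)\colon\Pic(E)\to\Z\times E
\]
is an isomorphism. Hence $L$ is commensurable if and only if $s(L)$ is a torsion point.

If $p\colon C\to E$ is a map of degree $m>0$ from a smooth projective curve, the pushforward of divisors induces a homomorphism $p_*\colon\Pic(C)\to\Pic(E)$. It satisfies $p_*p^*N=N^m$.

\subsection{Commensurability}
\begin{prop}\label{P:nec}
If $E^n$ contains a restricted quasi-diagonal, then $L$ is commensurable.
\end{prop}

\begin{proof}
Let $C$ be the normalization of the quasi-diagonal, and write $p_j$ also for the induced maps $C\to E$. The bundles $p_j^*L$ have the same degree, and at least one $p_j$ is nonconstant. So all the $p_j$ have the same degree $m>0$. Consider the homomorphisms
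\[
\sigma_j=s\circ p_{j*}\colon\Pic(C)\to E.
\]
For $x\in C$ we have $\sum_j\sigma_j(\OO(x))=\sum_jp_j(x)=e$. Therefore $\sum_j\sigma_j=0$.

Since $p_1^*L\otimes p_j^*L^{-1}$ is torsion, $\sigma_j(p_1^*L)$ differs from $\sigma_j(p_j^*L)=m\,s(L)$ by a torsion point. Summing over $j$, we find that $nm\,s(L)$ is torsion.
\end{proof}

This proof only uses that the bundles \eqref{E:def} are torsion on the normalization of $S$. The curves constructed below are smooth. So our results are the same whether torsion is required on $S$ or on its normalization.

\section{Quasi-diagonals attached to pencils}\label{S:pencils}

\subsection{The basic construction}
Let $N$ be a line bundle of degree $d\geq2$ on $E$. A base point free pencil in $|N|$ defines a map $f\colon E\to\PP^1$ of degree $d$ with $f^*\OO(1)\cong N$. We call the pencil \emph{simple} if every fibre of $f$ has at least $d-1$ points. In that case $f$ has $2d$ branch values, by the Riemann--Hurwitz formula.

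For $d=2$ the unique pencil is simple. For $d\geq3$ the bundle $N$ is very ample, and the simple pencils are its Lefschetz pencils. In both cases they form a nonempty Zariski open subset of the Grassmannian of lines in $|N|\cong\PP^{d-1}$, which has dimension $2(d-2)$.

For $2\leq n\leq d$, let $C_n(f)\subset E^n$ be the closure of
\[
\{x\in E^n\colon f(x_1)=\dots=f(x_n),\ x_i\neq x_j\text{ for }i\neq j\}.
\]

\begin{prop}\label{P:pencil}
Let $f$ be given by a simple pencil in $|N|$. Then $C_n(f)$ is a smooth irreducible curve, and the bundles $p_i^*N$ are isomorphic on it. Its genus $g$ is given by
\begin{equation}\label{E:genus}
2g-2=d(D-D')-2D,\qquad D=\prod_{k=0}^{n-1}(d-k),\quad D'=\prod_{k=0}^{n-1}(d-2-k).
\end{equation}
Different simple pencils give different curves.
\end{prop}

\begin{proof}
The maps $f\circ p_i$ coincide on $C_n(f)$. Call their common restriction $\pi$. Then $p_i^*N\cong\pi^*\OO(1)$ for all $i$.

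Over the regular values of $f$, the map $\pi$ is a covering of degree $D$. Its fibre is the set of ordered $n$-tuples of distinct sheets of $f$. The monodromy group of $f$ is transitive and generated by transpositions, so it is the symmetric group $\Sy_d$. It acts transitively on these $n$-tuples. Hence $C_n(f)$ is irreducible, and it is smooth over the regular values.

Now let $x\in C_n(f)$ lie over a branch value, and let $r\in E$ be the ramification point over this value. Choose local coordinates $t$ at $f(r)$ and $u$ at $r$ in which $f$ is given by $t=u^2$. For small $u$, the fibre of $f$ over $u^2$ consists of the points
\begin{equation}\label{E:sheets}
r(u),\quad r(-u),\quad y_1(u^2),\ \dots,\ y_{d-2}(u^2).
\end{equation}
Here $r(u)$ is the point with coordinate $u$, and the $y_k$ are the local inverses of $f$ at the remaining points of the fibre.

A local branch of $C_n(f)$ at $x$ is obtained by assigning distinct entries of \eqref{E:sheets} to the $n$ coordinates. If $x_i\neq r$, the entry assigned to the $i$th coordinate is determined by $x_i$. At most two coordinates of $x$ equal $r$, and their entries are determined up to the substitution $u\mapsto-u$. So there is exactly one branch at $x$. If some $x_i$ equals $r$, this branch is a graph over the $i$th coordinate. Otherwise it is a graph over any coordinate. Thus $C_n(f)$ is smooth.

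A transposition of two sheets fixes $D'$ of the $n$-tuples and exchanges the others in pairs. So $\pi$ has $(D-D')/2$ simple ramification points over each of the $2d$ branch values. The Riemann--Hurwitz formula now gives \eqref{E:genus}.

Finally, $C_n(f)$ projects onto $C_2(f)$. This curve determines the general fibres of $f$, and hence the pencil.
\end{proof}

We shall use two cases of \eqref{E:genus}:
\begin{equation}\label{E:cases}
g(C_2(f))=(d-1)^2,\qquad g(C_d(f))=1+\tfrac12(d-2)\,d!.
\end{equation}

\begin{ex}
Embed $E$ as a plane cubic by $|3e|$, and let $q\in\PP^2$ be a general point. The ordered triples cut out on $E$ by the lines through $q$ form a smooth curve of genus $4$ in $A_3$. It is a quasi-diagonal for every commensurable $L$.

For the cubic $y^2=x^3+1$, the pencil $f=y$ is not simple. Its curve of triples splits into the elliptic curves $\{(z,\zeta z,\zeta^2z)\}$ and $\{(z,\zeta^2z,\zeta z)\}$. These elliptic quasi-diagonals are thus the components of a degenerate member of a family of genus $4$.
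\end{ex}

\subsection{Proof of Theorems \ref{T:exist} and \ref{T:restricted}}
For Theorem~\ref{T:exist}, take $N=L^k$ with $d=k\deg L\geq n$. By Proposition~\ref{P:pencil}, the curves $C_n(f)$ are smooth quasi-diagonals, and they form a family of dimension $2(d-2)$. Since $C_n(f)$ maps onto $C_2(f)$, its genus is at least $(d-1)^2$. Letting $k$ grow proves the theorem.

We turn to Theorem~\ref{T:restricted}. Necessity is Proposition~\ref{P:nec}. Suppose that $L$ is commensurable. A positive power of $L$ is then a power of $\OO(e)$, so $L$ and $N=\OO(ne)$ have the same quasi-diagonals.

Let $f$ be given by a simple pencil $\ell\subset|ne|$. The points of each fibre of $f$ add up to $e$, so $C_n(f)\subset A_n$. This proves sufficiency. More precisely, $C_n(f)$ is the preimage of the line $\ell$ under
\begin{equation}\label{E:quot}
A_n\to A_n/\Sy_n=|ne|\cong\PP^{n-1}.
\end{equation}
The images of two general points of $A_n$ span a general line, which is a simple pencil. Together with Proposition~\ref{P:pencil} and \eqref{E:cases}, this proves (i).

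For (ii), fix such a curve $C$. It has genus at least $4$. Let $[k]$ denote multiplication by $k$, and let $C^{(k)}$ be a connected component of the preimage of $C$ under $[k]\colon A_n\to A_n$. It is \'etale over $C$, hence smooth.

We have $[k]^*\OO(e)\cong\OO(k^2e)$ on $E$. Pulling back the isomorphisms between the bundles $p_i^*N|_C$, we see that the bundles $p_i^*N^{k^2}$ are isomorphic on $C^{(k)}$. So $C^{(k)}$ is a restricted quasi-diagonal.

The degree of $C^{(k)}\to C$ is the order of the image of $H_1(C,\Z)$ in $H_1(A_n,\Z/k)$. The image of $H_1(C,\Z)$ in $H_1(A_n,\Z)$ is nonzero, because $p_1$ is nonconstant on $C$. So the degree tends to infinity with $k$, and hence so does the genus of $C^{(k)}$. \qed

\section{Quasi-diagonals in a very ample class}\label{S:dense}

\subsection{Torsion values of sections}
Let $\mathcal P\to B$ be an abelian scheme of relative dimension $h$ over a smooth connected complex variety, and let $\nu$ be a section. Locally on $B$, write a logarithm of $\nu$ as a real linear combination of a basis of periods. The coefficients form a real-analytic map to $\R^{2h}$, called the \emph{Betti map} of $\nu$. The point $\nu(b)$ is torsion exactly when the Betti map takes a value in $\Q^{2h}$ at $b$.

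We need the following result from \cite[Section 2.3]{ACZ}.

\begin{thm}[Andr\'e--Corvaja--Zannier]\label{T:ACZ}
Assume that $\mathcal P\to B$ is principally polarized, that its endomorphism ring over every finite covering of $B$ is $\Z$, and that the image of $B$ in the moduli space $\mathcal A_h$ has dimension at least $h$. Then the Betti map of every non-torsion section is a submersion on a dense open subset of $B$.
\end{thm}

Every polarized abelian scheme is isogenous to a principally polarized one over a finite \'etale covering of the base. The other hypotheses and the conclusion are unaffected by this change. So we may apply Theorem~\ref{T:ACZ} with any polarization.

We also use some standard facts about a smooth very ample curve $C$ on a smooth projective surface $A$; see \cite[Chapters 1--3]{Vo1}.
\begin{itemize}
\item The restriction $\Pic^0(A)\to\Pic^0(C)$ is injective.
\item The vanishing cycles of a Lefschetz pencil are conjugate up to sign under monodromy.
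\item They span a symplectic complement $V$ of $H^1(A,\Q)$ in $H^1(C,\Q)$.
\item The monodromy group is Zariski dense in $\mathrm{Sp}(V)$ (Kazhdan--Margulis; see \cite[Th\'eor\`eme 5.10]{De}).
\end{itemize}

\subsection{The family of Prym varieties}
Let $A=E^2$, and let $H$ and $B$ be as in Theorem~\ref{T:dense}. The curves in $B$ have genus $g=H^2/2+1$. We set
\[
h=g-2=\dim|H|.
\]
Since $H$ is very ample, $h\geq3$. The quotients
\[
P_C=\Pic^0(C)/\Pic^0(A),\qquad C\in B,
\]
form a polarized abelian scheme $\mathcal P\to B$ of relative dimension $h$.

Let $M=p_1^*L\otimes p_2^*L^{-1}$. Our hypothesis on $H$ says that $M\cdot H=0$. So $M|_C\in\Pic^0(C)$, and its class in $P_C$ defines a section $\nu$ of $\mathcal P$. Note also that
\begin{equation}\label{E:Msq}
M^2=-2(\deg L)^2\neq0.
\end{equation}

\begin{lem}\label{L:moduli}
The endomorphism ring of $\mathcal P$ over every finite covering of $B$ is $\Z$, and the moduli map of $\mathcal P$ has finite fibres.
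\end{lem}

\begin{proof}
The local system $H_1(P_C,\Q)$ is isomorphic to $V$. An endomorphism over a finite covering commutes with a subgroup of finite index in the monodromy group. Since $\mathrm{Sp}(V)$ is connected, this subgroup is still Zariski dense. So the endomorphism is a scalar, and therefore an integer.

Suppose that a fibre of the moduli map is infinite. Being algebraic, it is uncountable. The Jacobians of the curves in this fibre are all isogenous to $\Pic^0(A)\times P$, for one abelian variety $P$. An isogeny class contains only countably many principally polarized abelian varieties. By Torelli's theorem, uncountably many members of $|H|$ are thus isomorphic to one curve $C_0$.

Up to translation there are only countably many maps $C_0\to A$. So uncountably many members of $|H|$ are translates of one another. This is impossible, since the ample bundle $H$ is preserved by only finitely many translations.
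\end{proof}

\begin{lem}\label{L:nontorsion}
The section $\nu$ is not torsion.
\end{lem}

\begin{proof}
Suppose that $k\nu=0$ with $k>0$. Then $C\mapsto M^k|_C$ is a section of the constant abelian subscheme $\Pic^0(A)\times B$ of the relative Jacobian. Since $B$ is open in a projective space, every morphism $B\to\Pic^0(A)$ is constant. Hence there is $T\in\Pic^0(A)$ such that $M'=M^k\otimes T^{-1}$ is trivial on every $C\in B$.

Choose a Lefschetz pencil in $|H|$. Let $\epsilon\colon\tilde A\to A$ be the blow-up of its base points, and let $\tilde A\to\PP^1$ be the resulting fibration. The vanishing cycles are conjugate up to sign and span $V\neq0$, so none of them is homologically trivial. Therefore all fibres of the fibration are reduced and irreducible.

The bundle $\epsilon^*M'$ is trivial on the smooth fibres, so it is represented by a divisor supported in fibres. It is thus numerically a multiple of the class of a fibre. An exceptional curve of $\epsilon$ has intersection number $0$ with $\epsilon^*M'$ and $1$ with a fibre, so this multiple is zero. Then $M$ is numerically trivial, contrary to \eqref{E:Msq}.
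\end{proof}

\subsection{Proof of Theorem \ref{T:dense}}
By Lemmas~\ref{L:moduli} and~\ref{L:nontorsion}, Theorem~\ref{T:ACZ} applies to $\nu$. Since $\dim_\R B=2h$, the Betti map is a local diffeomorphism on a dense open set $\Omega\subset B$. Consequently the set
\[
\Sigma=\{C\in\Omega\colon\nu(C)\text{ is torsion}\}
\]
is countable and dense in $B$.

Let $t_a$ denote translation by $a\in A$. By \eqref{E:Msq}, the homomorphism
\[
\phi\colon A\to\Pic^0(A),\qquad\phi(a)=t_a^*M\otimes M^{-1},
\]
is an isogeny. The curve $C+a$ is a quasi-diagonal if and only if $(M\otimes\phi(a))|_C$ is torsion. For $C\in\Omega$, this forces $C\in\Sigma$.

Conversely, let $C\in\Sigma$. Choose $k>0$ and $T\in\Pic^0(A)$ with $M^k|_C\cong T|_C$. Since restriction to $C$ is injective on $\Pic^0(A)$, the curve $C+a$ is a quasi-diagonal exactly when $T\otimes\phi(a)^k$ is torsion in $\Pic^0(A)$. The points $a$ with this property form a coset of the torsion subgroup of $A$, which is countable and dense. Both assertions of the theorem follow. \qed

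\section{Bogomolov--Guan manifolds}\label{S:BG}

We recall the part of the construction that we need; see \cite{Bo} and \cite{BKKY}. Let $n\geq3$ divide $\deg L$. Let $q\in\C$ with $0<|q|<1$, and set $F=\C^*/q^\Z$. The quotient $K=L^\times/q^\Z$ of the complement of the zero section of $L$ is a Kodaira surface. It is a principal $F$-bundle over $E$.

Restrict $K^n\to E^n$ to $A_n$ and divide by the diagonal action of $F$. The result is a principal $F^{n-1}$-bundle
\[
Y\to A_n,
\]
associated with the line bundles $p_i^*L\otimes p_n^*L^{-1}$, $1\leq i<n$.

The Bogomolov--Guan manifold $Q$ is a compact complex manifold of dimension $2n-2$, obtained from the Hilbert scheme of $n$ points on $K$. The Hilbert--Chow morphism gives a generically finite surjection $\psi\colon Q\to Y/\Sy_n$. The induced map $\Pi\colon Q\to A_n/\Sy_n=\PP^{n-1}$ is a Lagrangian fibration with connected general fibre.

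\begin{proof}[Proof of Theorem \ref{T:BG}]
Let $U\subset\PP^{n-1}$ be a nonempty Zariski open set over which $\Pi$ is a submersion with connected fibres. For a general pair $x,y\in Q$, the points $\Pi(x)$ and $\Pi(y)$ lie in $U$ and span a simple pencil $\ell$, and $\psi$ is finite near $x$.

The preimage $\Pi^{-1}(\ell\cap U)$ is a connected manifold. So its closure $Z$ is an irreducible compact analytic set containing $x$ and $y$, and $\psi|_Z$ is generically finite.

Let $C\subset A_n$ be the preimage of $\ell$ under \eqref{E:quot}. We saw in Section~\ref{S:pencils} that $C$ is a smooth quasi-diagonal. Hence the bundles $p_i^*L\otimes p_n^*L^{-1}$ become trivial on a finite \'etale covering $C'\to C$. The restriction $Y|_C$ is therefore the image of the projective manifold $C'\times F^{n-1}$.

It follows that the image of $Y|_C$ in $Y/\Sy_n$ is a Moishezon space. This image contains $\psi(Z)$. So $\psi(Z)$ is Moishezon, and so is its generically finite covering $Z$.

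Thus $Z$ is the image of a connected projective manifold under a holomorphic map. Choose preimages of $x$ and $y$ in that manifold, and join them by an irreducible curve. The image of this curve in $Q$ is an irreducible compact curve through $x$ and $y$.
\end{proof}

\end{document}
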